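\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqm}{\mathbb{F}_{q^m}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\lam}{\boldsymbol{\lambda}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\dr}{d^R}
\DeclareMathOperator{\rank}{rank}

\title{Full Rank Codewords and a Short Proof of the Classification of Constant Rank Weight Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

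\begin{abstract}
We give a short and self-contained proof of Randrianarisoa's classification of linear codes of constant rank weight. A union bound produces one codeword of full rank, so all non-zero codewords have full rank, and an injective linear map then determines the code. No incidence identity and no divisibility argument is needed.
\end{abstract}

\section{Introduction}\label{sec:1}
Bonisoli showed in \cite{Bon84} that a non-degenerate linear code of constant Hamming weight is equivalent to a repeated simplex code. The rank metric analogue is due to Randrianarisoa \cite[Theorem 12]{Ran20}. It says that if a non-degenerate linear code over $\Fqm/\Fq$ has constant rank weight and dimension $k>1$, then the columns of its generator matrix form an $\Fq$-basis of $\Fqm^k$. His proof counts the incidences between the hyperplanes of $\Fqm^k$ and the $\Fq$-span of the columns. The result is an exponential equation in the parameters, which is solved by divisibility arguments in three cases.

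Alfarano, Borello, Neri and Ravagnani gave a shorter proof in \cite[Proposition 3.16 and Corollary 3.17]{ABNR22}, and it is the simplest earlier proof that we know. It keeps the incidence count, under the name of standard equations, and it finishes with a lemma on the integer solutions of $(t^a-1)(t^b-1)=(t^c-1)(t^e-1)$. Incidence identities are also the tool in the recent study of one-weight matrix codes in \cite[Section 5]{ABN26}. Xu, Kan and Han \cite[Theorem 4.6]{XKH24} extended the classification to infinite fields and to subcodes of higher dimension, as part of their theory of $r$-minimal codes and cutting blocking sets. In place of counting, that theory relies on the existence of codewords of full support when the length $n$ is at most $m$. This was proved by Jurrius and Pellikaan for finite fields \cite[Proposition 10]{JP17} and by Berhuy, Fasel and Garotta in general \cite[Theorem 3.1]{BFG21}.

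The proof given here has two steps, and the idea behind each of them is known. The first step is the union bound of Jurrius and Pellikaan, applied to the first $\min\{m,n\}$ coordinates. It gives a codeword of rank $\min\{m,n\}$, whose existence was derived from the standard equations in \cite[Proposition 3.11]{ABNR22}. The second step is the easiest case of the argument for the Singleton bound \cite{Del78}. The use of codewords of large rank makes \cite{XKH24} the closest earlier work. Our contribution is to show that these two steps, each proved below in a few lines, are already the whole proof. There is no equation to derive or to solve, and no theory of minimal codes is involved. The only numerical estimate is $q^s-1<q^m$ for $s\leq m$.

Section \ref{sec:2} contains the definitions. In Section \ref{sec:3} we prove the classification. Section \ref{sec:4} is a supplement, where we explain the one change needed for infinite fields.

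We use the following notation.
\begin{itemize}
\item $\x\cdot\y=\sum_i x_iy_i$ for two vectors of the same length.
\item $\langle S\rangle_{\mathbb{F}}$ is the span of $S$ over the field $\mathbb{F}$.
\item $\dim_{\mathbb{F}}$ is the dimension over $\mathbb{F}$.
\end{itemize}

\section{Rank metric codes}\label{sec:2}
The \emph{rank weight} of $\x=(x_1,\dots,x_n)\in\Fqm^n$ is
\[
\rank\x=\dim_{\Fq}\langle x_1,\dots,x_n\rangle_{\Fq}.
\]
It is at most $\min\{m,n\}$, and we say that $\x$ has \emph{full rank} when equality holds.

An \emph{$[n,k,d]$-linear code over $\Fqm/\Fq$} is an $\Fqm$-subspace $\CC$ of $\Fqm^n$ of dimension $k\geq1$ in which the least rank weight of a non-zero codeword is $d$. It has \emph{constant rank weight} if all its non-zero codewords have rank weight $d$. A \emph{generator matrix} $\GG$ is a matrix whose rows form a basis of $\CC$. For $\M\in GL_n(\Fq)$ the map $\x\mapsto\x\M$ preserves rank weights, and the codes $\CC$ and $\CC\M$ are called \emph{equivalent}.

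\begin{defn}[Non-degenerate code]\label{defn:1}
The code $\CC$ is non-degenerate if $\GG\lam^T\neq\zero$ for every non-zero $\lam\in\Fq^n$, that is, if the columns of $\GG$ are $\Fq$-linearly independent.
\end{defn}

In other words, for each such $\lam$ the $\Fqm$-linear map
\begin{equation}\label{eq:1}
\CC\rightarrow\Fqm,\qquad \x\mapsto\x\cdot\lam,
\end{equation}
is non-zero, and hence surjective.

For the generalized weights we take the definition of \cite{Ran20}.

\begin{defn}[Generalized rank weights]\label{defn:2}
Let $\CC$ be non-degenerate and let $X\subseteq\Fqm^k$ be the $\Fq$-span of the columns of $\GG$. For $1\leq r\leq k$, put
\[
\dr_r(\CC)=n-\max_{\Pi}\,\dim_{\Fq}(X\cap\Pi),
\]
where $\Pi$ runs through the $\Fqm$-subspaces of $\Fqm^k$ of codimension $r$.
\end{defn}

\section{Constant rank weight codes}\label{sec:3}
To know the weight of a constant rank weight code, it is enough to know the weight of one non-zero codeword. The following lemma supplies that codeword.

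\begin{lem}\label{lem:1}
Every non-degenerate linear code $\CC\subseteq\Fqm^n$ contains a codeword of full rank.
\end{lem}
\begin{proof}
We use the union bound of \cite{JP17}. Let $s=\min\{m,n\}$. Since the maps \eqref{eq:1} are surjective, each relation
\[
\lambda_1x_1+\dots+\lambda_sx_s=0,\qquad (\lambda_1,\dots,\lambda_s)\in\Fq^s\setminus\{\zero\},
\]
is satisfied by exactly $|\CC|/q^m$ codewords. There are only $q^s-1<q^m$ such relations, so some codeword satisfies none of them. Its first $s$ entries are $\Fq$-linearly independent.
\end{proof}

The entries of a vector of full rank either are independent or span $\Fqm$. The classification comes directly from this alternative.

\begin{thm}[Randrianarisoa]\label{thm:1}
Let $\CC$ be a non-degenerate $[n,k,d]$-linear code over $\Fqm/\Fq$ of constant rank weight, with generator matrix $\GG$.
\begin{enumerate}
\item If $k=1$, then $\CC$ is spanned by a vector of rank weight $d=n$.
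\item If $k>1$, then $n=mk$, the columns of $\GG$ form an $\Fq$-basis of $\Fqm^k$, and $\dr_r(\CC)=mr$ for $1\leq r\leq k$.
\end{enumerate}
\end{thm}
\begin{proof}
If $k=1$, then $\GG$ is a single row with independent entries, and the claim is clear. Let $k>1$. By Lemma \ref{lem:1}, every non-zero codeword has full rank.

Since $k>1$, some non-zero codeword has $x_1=0$. Hence $d<n$, and so $d=m$. Thus the entries of every non-zero codeword span $\Fqm$, and a fixed non-zero $\Fq$-linear form $\varphi\colon\Fqm\rightarrow\Fq$ cannot vanish on all of them. This means that the $\Fq$-linear map
\[
\CC\rightarrow\Fq^n,\qquad \x\mapsto\bigl(\varphi(x_1),\dots,\varphi(x_n)\bigr),
\]
is injective, so $mk\leq n$. But the columns of $\GG$ are $n$ independent vectors in the $mk$-dimensional $\Fq$-space $\Fqm^k$. Therefore $n=mk$ and they form a basis.

In Definition \ref{defn:2} we now have $X\cap\Pi=\Pi$ for every $\Pi$, which gives $\dr_r(\CC)=mk-m(k-r)=mr$.
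\end{proof}

\begin{rem}\label{rem:1}
All the codes in Theorem \ref{thm:1} do have constant rank weight. For $k=1$, multiplication by a non-zero scalar preserves the rank weight. If the columns of $\GG$ form an $\Fq$-basis of $\Fqm^k$ and $\uu\in\Fqm^k$ is non-zero, then the entries of $\uu\GG$ span $\{\uu\cdot\vv\colon\vv\in\Fqm^k\}=\Fqm$. Two such bases differ by a matrix in $GL_{mk}(\Fq)$. So for each $k>1$ there is exactly one code up to equivalence, the Hadamard rank metric code of \cite{Ran20}.
\end{rem}

\begin{rem}\label{rem:2}
For a degenerate code of constant rank weight, column operations over $\Fq$ bring $\GG$ to the form $[\GG'|\zero]$, where the columns of $\GG'$ are independent. Rank weights are unchanged, so Theorem \ref{thm:1} applies to the code generated by $\GG'$.
\end{rem}

\section{Codes over infinite fields}\label{sec:4}
The definitions in Section \ref{sec:2} make sense for any field extension $L/K$ of degree $m$, and only the proof of Lemma \ref{lem:1} used that the fields are finite. For infinite fields the lemma is known from \cite{BFG21,XKH24}, where it rests on methods from algebraic geometry. A perturbation argument in the style of Flanders \cite{Fla62} is enough.

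\begin{lem}\label{lem:2}
If $K$ is infinite, then every non-degenerate linear code $\CC\subseteq L^n$ contains a codeword of full rank.
\end{lem}
\begin{proof}
Let $\x\in\CC$ have the largest rank weight $\rho$, and suppose that $\rho<\min\{m,n\}$. After permuting the coordinates, $x_1,\dots,x_\rho$ is a basis of $U=\langle x_1,\dots,x_n\rangle_K$. As $\rho<n$, there is a non-zero $\lam\in K^n$ with $\x\cdot\lam=0$. As $\rho<m$ and the map \eqref{eq:1} is onto $L$, there is $\y\in\CC$ with $\y\cdot\lam\notin U$. The elements
\[
x_1+ty_1,\ \dots,\ x_\rho+ty_\rho,\ \y\cdot\lam
\]
are then $K$-linearly independent for $t=0$. Write them in a basis of $L/K$. Some minor of order $\rho+1$ of the resulting matrix is a non-zero polynomial in $t$, so they are also independent for some non-zero $t\in K$. They all lie in the span of the entries of $\x+t\y$, because $\y\cdot\lam=t^{-1}(\x+t\y)\cdot\lam$. Hence $\rank(\x+t\y)>\rho$, a contradiction.
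\end{proof}

With Lemma \ref{lem:2} in place of Lemma \ref{lem:1}, the proof of Theorem \ref{thm:1} applies word for word. We recover the case of \cite[Theorem 4.6]{XKH24} which concerns codewords.

\begin{cor}
Theorem \ref{thm:1} holds for every field extension of finite degree $m$.
\end{cor}

\section{Conclusion}
A non-degenerate code always has a codeword of full rank, so constant rank weight means that every non-zero codeword has full rank. If the entries of these codewords are independent, the code has dimension one. If they span the field, it is the Hadamard rank metric code. This proves the full classification of \cite{Ran20}, including the generalized rank weights, without the incidence count and the arithmetic used in \cite{Ran20,ABNR22}.

\end{document}
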